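\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}
\newtheorem{lemmaX}{Lemma}
\renewcommand{\thelemmaX}{\Alph{lemmaX}}
\newtheorem{problem}{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}

\begin{document}

\title[Rates for alternating and remotest projections]{Sharp rates for alternating and remotest projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_1,\dots,L_K$ be closed subspaces of a Hilbert space with trivial intersection, and let $x_0\in L_1^\perp+\dots+L_K^\perp$. We study how fast the alternating projections $T^nx_0$ and the remotest projections $x_n$ tend to zero.

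We prove that $|T^nx_0|=o(n^{-1/2})$, that this cannot be improved, and that the worst case over the natural unit ball of starting points has the exact order $\min\{1,K/\sqrt n\}$. For remotest projections the rate $n^{-1/2}$, known for two subspaces, fails for every $K\ge3$. The best exponent $\alpha_K$ in the estimate $|x_n|=O(n^{-\alpha})$ satisfies $c/K\le\alpha_K-\alpha_*\le C\sqrt{\ln K/K}$, where $\alpha_*=0.182\ldots$ is the exponent of the pure greedy algorithm. Thus the greedy rate can be improved for each $K$, but not uniformly in $K$. This answers a question of Borodin and Kopeck\'a.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $H$ is a real Hilbert space, and $L_1,\dots,L_K$, $K\ge2$, are closed subspaces of $H$ with $L_1\cap\dots\cap L_K=\{0\}$. We write $P_k$ and $P_k^\perp$ for the orthogonal projections onto $L_k$ and $L_k^\perp$. A point $x_0\in H$ has {\em alternating projections} $T^nx_0$, where $T=P_K\cdots P_1$, and {\em remotest projections}
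\begin{equation}\label{rem}
x_{n+1}=P_{i(n)}x_n,\qquad \dist(x_n,L_{i(n)})=\max_k\dist(x_n,L_k).
\end{equation}
Both sequences tend to zero. Their speed depends on the dense subspace $Y=L_1^\perp+\dots+L_K^\perp$, which is a Banach space with the norm
$$
s(y)=\inf\{|y_1|+\dots+|y_K|:\ y=y_1+\dots+y_K,\ y_k\in L_k^\perp\}.
$$
The convergence is exponential if $Y=H$, and can be arbitrarily slow otherwise; see \cite{BK} for these facts and their history. For starting points in $Y$ the following is known.
\begin{enumerate}
\item[(A)] {\em If $x_0\in Y$, then $|T^nx_0|=O(n^{-1/2})$.}
\item[(R)] {\em If $x_0\in Y$, then $|x_n|=O(n^{-\alpha})$ for every $\alpha<\alpha_*=0.182\ldots$. For $K=2$ one has $|x_n|=O(n^{-1/2})$.}
\end{enumerate}

Borodin and Kopeck\'a \cite[Theorem 4]{BK} proved (A) with the exponent $1/(4K\sqrt K+2)$ in place of $1/2$. Reich and Zalas \cite{RZ} reached the exponent $1/2$, and showed that it cannot be increased when $Y\ne H$. This leaves a finer question.

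\smallskip
{\em Is the order $n^{-1/2}$ in (A) ever attained, and how does the estimate depend on $K$?}
\smallskip

Property (R) comes from greedy approximation. As observed in \cite{BK}, the process (\ref{rem}) is the pure greedy algorithm for the dictionary of unit vectors in $L_1^\perp\cup\dots\cup L_K^\perp$. For general dictionaries the exponent $1/6$ of DeVore and Temlyakov \cite{DT} was improved by Konyagin and Temlyakov \cite{KT} and then by Sil'nichenko \cite{Sil}, who arrived at the number
$$
\alpha_*=\frac{\gamma}{2(2+\gamma)},
$$
where $\gamma\in(1.15,1.16)$ is the root of the equation
\begin{equation}\label{gamma}
(1+\gamma)^{\frac1{2+\gamma}}\Bigl(1+\frac1{1+\gamma}\Bigr)=1+\frac1\gamma .
\end{equation}
Klusowski and Siegel \cite{KS}, building on \cite{LT,Liv}, proved that $\alpha_*$ is optimal for general dictionaries. Their dictionary is not contained in a finite union of subspaces in a way that would turn the example into remotest projections.

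Let $\alpha_K$ be the supremum of those $\alpha$ for which $|x_n|=O(n^{-\alpha})$ for all families of $K$ subspaces, all $x_0\in Y$, and all sequences (\ref{rem}). Adding $H$ itself to a family shows that $\alpha_{K+1}\le\alpha_K$. We have $\alpha_K\ge\alpha_*$ by (R), and $\alpha_2=1/2$ by \cite[Theorem 3]{BK}. Problem 2 of \cite{BK} asks whether the greedy rate can be refined for remotest projections. In view of (A) one may ask for more.

\smallskip
{\em Is $\alpha_K>\alpha_*$ for all $K$? Is even $\alpha_K=1/2$?}
\smallskip

For $K=3$ an upper estimate of $|x_n|$ was given by Borodin and Burusheva \cite{BB}. We know of no earlier example in which remotest projections of a point of $Y$ are slower than $n^{-1/2}$.

In Theorem~\ref{t1} we settle the first question. One always has $|T^nx_0|=o(n^{-1/2})$ on $Y$, nothing more can be said when $Y\ne H$, and the largest possible value of $|T^nx_0|/s(x_0)$ is of order $\min\{1,K/\sqrt n\}$.

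The other three sections deal with remotest projections. Theorem~\ref{t2} gives $\alpha_K\ge\alpha_*+c/K$. Theorem~\ref{t3} shows that $\alpha_3<1/2$, so the analogue of (A) holds for remotest projections only when $K=2$. In Theorem~\ref{t4} we prove that $\alpha_K\le\alpha_*+C\sqrt{\ln K/K}$. Hence $\alpha_*$ is the best exponent that does not depend on $K$. We do not determine the individual numbers $\alpha_K$, $K\ge3$.

\section{The exact order for alternating projections}

We need the following theorem of Crouzeix and Palencia.

\begin{lemmaX}[\cite{CP}]\label{lA}
If $T$ is a bounded operator on a complex Hilbert space and $p$ is a polynomial, then
$$
\|p(T)\|\le(1+\sqrt2)\sup\{|p(\langle Tx,x\rangle)|:\ |x|=1\}.
$$
\end{lemmaX}

\begin{theorem}\label{t1}
\begin{enumerate}
\item[(i)] For every $x_0\in Y$ we have $\sqrt n\,|T^nx_0|\to0$ and
\begin{equation}\label{up}
|T^nx_0|\le\min\{1,2K/\sqrt n\}\,s(x_0),\qquad n\in\NN .
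\end{equation}
\item[(ii)] If $Y\ne H$ and $0<r_n\to0$, then there is $x_0\in Y$ such that $\limsup\sqrt n\,|T^nx_0|/r_n=\infty$.
\item[(iii)] There is an absolute constant $c>0$ such that for all $K\ge2$ and $n\in\NN$ there are $K$ subspaces and $0\ne x_0\in Y$ with
$$
|T^nx_0|\ge c\min\{1,K/\sqrt n\}\,s(x_0).
$$
\end{enumerate}
\end{theorem}

Inequality (\ref{up}) is essentially known. It combines the duality argument of \cite{RZ} with the numerical range method of \cite{BS}, in the quantitative form of \cite{SNW}. In \cite{SNW} the mean squared distance from $T^nx$ to the subspaces is bounded by $CK^2|x|^2/n$, whereas the examples in \cite{Ev} have order $K/n$. The new assertions are the relation $o(n^{-1/2})$, part (iii), and part (ii), which is in \cite{RZ} for $r_n=n^{-\eps}$.

\begin{proof}
1. For $x\in H$ put $v_j=P_j^\perp P_{j-1}\cdots P_1x$ and $\nu(x)^2=\sum_j|v_j|^2$. Then $x-Tx=\sum_jv_j$ and $x-v_1-\dots-v_j\in L_j$. Hence
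\begin{equation}\label{nu}
\nu(x)^2=|x|^2-|Tx|^2\le2\langle x-Tx,x\rangle,\qquad |P_j^\perp x|\le\sqrt K\nu(x).
\end{equation}
For a unit vector $x$ in the complexification of $H$, the number $z=\langle Tx,x\rangle$ satisfies
$$
|1-z|=\Bigl|\sum_j\langle v_j,v_1+\dots+v_j\rangle\Bigr|\le\frac{K+1}2(1-|Tx|^2)\le(K+1)(1-|z|).
$$
Since $r^n(1-r)\le1/(en)$ on $[0,1]$, Lemma~\ref{lA} gives
\begin{equation}\label{ritt}
\|T^n(I-T)\|\le(K+1)/n .
\end{equation}
By (\ref{nu}) applied to $T^nx$, we get $\|P_j^\perp T^n\|^2\le2K(K+1)/n$. The same holds for $T^*=P_1\cdots P_K$. So $\|T^nP_j^\perp\|\le2K/\sqrt n$, and (\ref{up}) follows.

2. By (\ref{up}) and (\ref{ritt}), to finish (i) it suffices to show that $(I-T)H$ is dense in $(Y,s)$. Take $y\in Y$ and $\eps>0$, and let $z=((1+\eps)I-T)^{-1}y$. By (\ref{nu}),
$$
\eps|z|^2+\tfrac12\nu(z)^2\le\langle y,z\rangle\le\sqrt Ks(y)\nu(z).
$$
Thus $\nu(z)$ and $\eps|z|^2$ are bounded as $\eps\to0$, and $z-Tz=y-\eps z\to y$ in $H$. The tuples $(v_1,\dots,v_K)$ associated with $z$ are bounded. Along a sequence $\eps\to0$ they converge weakly to some $(y_1,\dots,y_K)$ with $y_j\in L_j^\perp$ and $\sum y_j=y$. By Mazur's theorem, suitable convex combinations of them converge in norm. The corresponding elements of $(I-T)H$ converge to $y$ in the norm $s$.

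3. Let $Y\ne H$. The positive operator $A=\sum_kP_k^\perp$ is injective and not surjective. So there are arbitrarily small $\lambda>0$ for which the spectral subspace of $A$ for $[\lambda/2,\lambda]$ contains a unit vector $x$. We have $|P_k^\perp x|\le\sqrt\lambda$, and the formula $x=\sum_kP_k^\perp A^{-1}x$ gives $s(x)\le\sqrt{2K/\lambda}$.

The vector $x-T^nx$ is a sum of $Kn$ vectors from $\bigcup L_k^\perp$ whose squared norms add up to at most $1$. Therefore
$$
\langle x-T^nx,x\rangle\le\sqrt{\lambda Kn}\le1/2\quad\text{for } n=\lfloor1/(4K\lambda)\rfloor .
$$
Hence $\sqrt n\,\|T^n\|_{Y\to H}\ge1/(8K)$ for infinitely many $n$. The uniform boundedness principle yields (ii).

4. We turn to (iii). If $K<12$, let $L_1$ and $L_2=\dots=L_K$ be two lines in the plane at the angle $\psi=1/(2\sqrt n)$. A unit vector $x_0\in L_2$ has $|T^nx_0|=\cos^{2n}\psi\ge3/4$ and $s(x_0)\le2/\sin\psi$.

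Let $K\ge12$ and $N=\lfloor K/3\rfloor$. Since $|T^nx_0|$ is nonincreasing, we may assume $n\ge K^2$. Let $L$ be the complex space $L^2[0,1]$, and let $\phi\equiv1$. We take $H=L\oplus L$, regarded as a real space, and identify $L$ with $L\oplus0$. Put $\psi=e^{-82}N/\sqrt n$ and $\psi_j=\psi\min\{j,2N-j\}/N$, and define
$$
L_j=(L\ominus\CC\phi)\oplus\CC(\phi\cos\psi_j,\phi\sin\psi_j),\qquad 1\le j\le2N .
$$
Then $L_{2N}=L$, and for $h\in L$
$$
P_{2N}\cdots P_1h=h-\eta\langle h,\phi\rangle\phi,\qquad \eta=1-\cos^{2N}(\psi/N)\le\psi^2/N .
$$
Since $(\phi\sin\psi,-\phi\cos\psi)\in L_N^\perp$ and $(0,\phi)\in L_{2N}^\perp$, we have $s(\phi)\le2/\sin\psi$.

Next, let $\omega=e^{2\pi i/N}$ and $p=Nt/n$ for $t\in[0,1]$. Apply a real rotation, depending on $t$, to the vectors $(\sqrt{1-p},\sqrt p\,\omega^{-j})$ so as to get unit vectors $z_j(t)\in\CC^2$ with $z_0=z_N=(1,0)$ and $\langle z_{j-1},z_j\rangle=1-p+p\omega$. Put $L_{2N+j}=\{hz_j:h\in L\}$ for $1\le j\le N$, and let the remaining subspaces equal $L$. Then $L\cap L_{2N+1}=\{0\}$, and
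\begin{equation}\label{Th}
Th=\mu\cdot(h-\eta\langle h,\phi\rangle\phi)\quad(h\in L),\qquad \mu(t)=(1-p+p\omega)^N .
\end{equation}

5. Write $\mu=e^{i\vartheta-\ell/n}$, where $\vartheta=N\arg(1-p+p\omega)\in[0,2\pi]$. From $|1-p+p\omega|^2=1-4p(1-p)\sin^2(\pi/N)$ we get $0\le\ell\le40$. Also
$$
\vartheta'(t)=\frac{N^2}n\,\frac{\sin(2\pi/N)}{|1-p+p\omega|^2}\ge\frac{4N}n .
$$
A change of variable and Parseval's identity give $|\sum a_me^{im\vartheta}|^2\le(2n/N)\sum|a_m|^2$ for the norm in $L$. Expanding $e^{-\ell m/n}$ in a power series, we obtain
$$
\Bigl|\sum_{m=1}^na_m\mu^m\Bigr|\le e^{40}\sqrt{2n/N}\Bigl(\sum_{m=1}^n|a_m|^2\Bigr)^{1/2}.
$$
Let $c_m=\langle T^m\phi,\phi\rangle$. By (\ref{Th}), $|T^{m+1}\phi|^2\le|T^m\phi|^2-\eta|c_m|^2$, so $\eta\sum|c_m|^2\le1$. Again by (\ref{Th}),
$$
|T^n\phi|=\Bigl|\mu^n-\eta\sum_{m=0}^{n-1}c_m\mu^{n-m}\Bigr|\ge e^{-40}-e^{40}\sqrt{2n\eta/N}\ge e^{-40}/2 .
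$$
As $s(\phi)=O(\sqrt n/K)$, this proves (iii).
\end{proof}

\section{Remotest projections are faster than the greedy rate}

Put $\rho=(1+\gamma)^{1/(2+\gamma)}=1.27\ldots$. Then $\rho>\gamma$, and (\ref{gamma}) says that
\begin{equation}\label{rho}
\rho-1+\rho^{-\gamma-1}=1/\gamma .
\end{equation}
As in \cite{KT,Sil}, we compare the residuals at two different moments. The gain comes from the fact that $x_m$ is orthogonal to all steps made in $L_{i(m-1)}^\perp$.

\begin{theorem}\label{t2}
There is an absolute constant $c>0$ such that for any $K$ subspaces and any $x_0\in Y$ the remotest projections satisfy $|x_n|=O(n^{-\alpha_*-c/K})$.
\end{theorem}

The constant $c$ is small, and for $K=3$ we do not claim to improve the estimate of \cite{BB}.

\begin{proof}
1. We may assume that no $x_n$ is zero. Put $v_n=x_n-x_{n+1}$, $\sigma_n=|v_n|>0$, $a_n=|x_n|^2$, and $b_n=s(x_0)+\sigma_0+\dots+\sigma_{n-1}$. Then $a_{n+1}=a_n-\sigma_n^2$, $i(n+1)\ne i(n)$, and $\sigma_{n+1}\le2\sigma_n$ by the triangle inequality.

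We have $s(x_n)\le b_n$, and $|\langle x_n,y\rangle|\le\sigma_ns(y)$ for $y\in Y$. In particular, $a_n\le\sigma_nb_n$. So the numbers $t_n=a_n/b_n^2\le1$ satisfy $t_{n+1}\le t_n(1-t_n)$, whence $a_n\le b_n^2/n$, as in \cite{DT}. It is enough to prove that
\begin{equation}\label{ab}
a_n=O(b_n^{-p}),\qquad p=\gamma(1+c_1/K),
\end{equation}
with an absolute constant $c_1\in(0,1]$. Indeed, the two estimates together give $|x_n|=O(n^{-p/(2(2+p))})$. If $b_n$ is bounded, (\ref{ab}) is trivial, so let $b_n\to\infty$.

2. We use $b$ as a continuous time. For $b\in[b_m,b_{m+1})$, $m\ge1$, put
$$
\sigma(b)=\sigma_m,\quad a(b)=a_m-\sigma_m(b-b_m),\quad \iota(b)=i(m),\quad \iota^-(b)=i(m-1).
$$
The function $a$ is continuous, $a'=-\sigma$ almost everywhere, and $a(b)\le b\sigma(b)$. Let
$$
G(b)=\mes\{t\in[b,\rho b]:\ \iota(t)=\iota^-(b)\}.
$$
Suppose $b\in[b_m,b_{m+1})$ and $\rho b\in[b_n,b_{n+1})$. We have $|\langle x_m,v_j\rangle|\le\sigma_m\sigma_j$ for all $j$, and $\langle x_m,v_j\rangle=0$ if $i(j)=i(m-1)$. Hence
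$$
a_m=\langle x_m,x_n\rangle+\sum_{j=m}^{n-1}\langle x_m,v_j\rangle\le\sigma_nb_m+\sigma_m(\rho b-b_m-G(b)).
$$
Subtracting $\sigma_m(b-b_m)$ and using $\sigma(b)\ge a(b)/b$, we get
\begin{equation}\label{two}
a(b)\bigl(1+G(b)/b\bigr)\le b\,\sigma(\rho b)+(\rho-1)\,b\,\sigma(b).
\end{equation}

3. We estimate the mean of $G$ over $J=[B,\rho B]$. Let $E_k=\{b\in J:\iota^-(b)=k\}$, and take $b\in E_k\cap[b_m,b_{m+1})$. The set $E_k\cap[b,\rho B]$ is covered by $[b_m,b_{m+1})$ and by intervals $[b_j,b_{j+1})$ with $j\ge m+2$, $b_j\le\rho B$, $i(j-1)=k$. Each interval of the second kind is preceded by an interval of at least half its length, which lies in $[b,\rho b]$ and on which $\iota=k$. Therefore
$$
2G(b)\ge\mes(E_k\cap[b,\rho B])-|x_0| .
$$
Integrating, we find for all $B$ beyond some $B_0$ that
$$
2\int_JG\,db\ge\frac12\sum_{k=1}^K(\mes E_k)^2-|x_0|\mes J\ge\frac{(\mes J)^2}{4K}.
$$
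Since $a$ decreases, there is an absolute constant $c_1\in(0,1]$ such that for all $p\in[1,2]$
\begin{equation}\label{gain}
\int_Ja\,G\,b^{p-2}\,db\ge\frac{c_1}K\int_{\rho J}a\,b^{p-1}\,db .
\end{equation}

4. Take $p$ as in (\ref{ab}), $B=\rho^NB_0$, and $Q=\int_{B_0}^B\sigma b^p\,db$. Below, $O(1)$ is bounded independently of $N$. Integration by parts and a substitution give
\begin{align*}
\int_{B_0}^Ba\,b^{p-1}\,db&=\frac1p\bigl(a(B)B^p+Q\bigr)+O(1),\\
\int_{B_0}^B\sigma(\rho b)\,b^p\,db&\le\rho^{-p-1}Q+\rho^{-1}a(B)B^p .
\end{align*}
In the second line we used $\int_B^{\rho B}\sigma\,db\le a(B)$. Multiply (\ref{two}) by $b^{p-1}$, integrate over $[B_0,B]$, and apply (\ref{gain}) to each $J=[\rho^jB_0,\rho^{j+1}B_0]$, $0\le j<N$. Since $(1+c_1/K)/p=1/\gamma$, the result is
$$
\frac1\gamma\bigl(a(B)B^p+Q\bigr)\le(\rho-1+\rho^{-p-1})Q+\frac1\rho\,a(B)B^p+O(1).
$$
By (\ref{rho}), the coefficient of $Q$ on the right is at most $1/\gamma$. As $\gamma<\rho$, we conclude that $a(B)B^p=O(1)$. The monotonicity of $a$ now gives (\ref{ab}).
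\end{proof}

\section{Slow remotest projections onto three subspaces}

\begin{theorem}\label{t3}
There are three subspaces, a point $x_0\in L_1^\perp+L_2^\perp+L_3^\perp$, and numbers $c,\eta>0$ such that every sequence of remotest projections of $x_0$ satisfies
$$
|x_n|\ge c\,n^{-1/2+\eta},\qquad n\in\NN .
$$
\end{theorem}

As in the example of \cite[Theorem 5]{BK}, every second projection returns to the same subspace. The process will clear the coordinates of a vector one after another, each on its own time scale. When a coordinate is cleared, $3/5$ of its normalized value is added to each of two later coordinates, so these values grow.

Let $m$ be a large integer. Put $R=m^4$ and $\lambda_j=R^{-j}$, and let $\Lambda$ be the operator $\Lambda e_j=\lambda_je_j$ in $\ell_2$. In this section $C$ and the constants in $O(\cdot)$ are absolute, and congruences are modulo $2$. For $k=1,2$ and $w\in\ell_2$ put
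$$
N_kw=(3w_j-2w_{j+1}-2w_{j+3})_{j\equiv k},\quad M_k=I+N_k^*N_k,\quad q_k(w)=\langle M_kw,w\rangle .
$$
Then $I\le M_k\le50I$, and
\begin{equation}\label{M}
\begin{split}
&M_ke_j=d_j:=10e_j-6e_{j+1}-6e_{j+3}\quad\text{if } j\equiv k,\\
&q_k(e_j)\le9\quad\text{if } j\not\equiv k .
\end{split}
\end{equation}

\begin{lemma}\label{l1}
For large $m$ there are three subspaces, with $L_3=\ell_2$, such that $\Lambda^{1/2}\ell_2\subset Y$ and the following holds. Let $u\in\ell_2\setminus\{0\}$, $x=\Lambda^{1/2}u$, and $w=\Lambda u$. Then $\dist(x,L_k)^2=q_k(w)$ for $k=1,2$, and two remotest projections take $x$ to $\Lambda^{1/2}u^+\ne0$, where
\begin{equation}\label{step}
u^+=u-M_kw,\qquad q_k(w)=\max\{q_1(w),q_2(w)\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $G=\ell_2\oplus\ell_2\oplus\ell_2$, $H=\ell_2\oplus G$, and $L_3=\ell_2\oplus0$. Define $J_k:\ell_2\to G$ by $J_1w=(w,N_1w,0)$ and $J_2w=(w,0,N_2w)$. Then $J_k^*J_k=M_k$ and $J_1^*J_2=I$. The operator $C_k=\Lambda^{1/2}M_k^{1/2}$ satisfies $\|C_k\|^2\le50/R$, and
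$$
V_kz=\bigl(C_kz,\ -J_kM_k^{-1/2}(I-C_k^*C_k)^{1/2}z\bigr)
$$
is an isometry of $\ell_2$ into $H$. Define $L_k$ by $L_k^\perp=V_k\ell_2$, so that $P_k^\perp=V_kV_k^*$. Clearly $L_1\cap L_3=\{0\}$, and $x\in V_1M_1^{-1/2}u+L_3^\perp\subset Y$.

We have $V_k^*x=M_k^{1/2}w$. Hence $\dist(x,L_k)^2=q_k(w)$ and
$$
P_kx=\bigl(\Lambda^{1/2}(u-M_kw),\ J_kw+O(|w|/R)\bigr).
$$
So $\dist(P_kx,L_3)^2=q_k(w)+O(|w|^2/R)$. For the other index $k'=3-k$,
$$
V_{k'}^*P_kx=(M_{k'}^{1/2}-M_{k'}^{-1/2})w+O(|w|/R),
$$
and therefore $\dist(P_kx,L_{k'})^2\le q_{k'}(w)-|w|^2+O(|w|^2/R)$. If $q_k(w)\ge q_{k'}(w)$ and $R$ is large, the remotest subspace for $P_kx$ is thus $L_3$. Finally, $u^+\ne0$ because $\|M_k\Lambda\|<1$.
\end{proof}

Put $E_j(u)=\sum_{i<j}\lambda_iu_i^2$. The next lemma describes the clearing of the $j$-th coordinate.

\begin{lemma}\label{l2}
Let $m$ be large. Suppose that $u\ne0$, $|u_l|\le U$ for $l\ge j$, and $E_j(u)\le\lambda_jU^2/m^2$. Let $\tilde u$ be the result of $m/\lambda_j$ steps (\ref{step}) starting from $u$. Then $E_{j+1}(\tilde u)\le C\lambda_{j+1}U^2/m^3$ and
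$$
\bigl|\tilde u_l-u_l-\tfrac35u_j(\delta_{l,j+1}+\delta_{l,j+3})\bigr|\le CU/\sqrt m,\qquad l>j .
$$
\end{lemma}

\begin{proof}
1. All sums without limits run over the $m/\lambda_j$ steps, and $w$, $k$ refer to the current step. Write $w=w'+w_je_j+w''$, where $w'$ and $w''$ contain the coordinates with indices less than $j$ and greater than $j$. Put $\bar w=w'+w_je_j$.

Each step reduces $|x|^2$ by at least $q_k(w)\ge|w|^2$, and initially $|x|^2\le2\lambda_jU^2$. By the Cauchy--Schwarz inequality, $\sum|w|\le\sqrt{2m}\,U$. So the coordinates of index $l>j$ remain $O(\sqrt mU)$, and at all steps
$$
|w''|\le h:=C\sqrt m\,\lambda_{j+1}U .
$$

2. In one step $E_{j+1}$ changes by
$$
-2\langle\bar w,M_kw\rangle+\sum_{i\le j}\lambda_i(M_kw)_i^2\le-|\bar w|^2+Ch^2\le-\lambda_jE_{j+1}+Ch^2 .
$$
Hence $E_{j+1}(\tilde u)\le2e^{-m}\lambda_jU^2+Ch^2/\lambda_j\le C\lambda_{j+1}U^2/m^3$. In particular, $|\tilde u_j|\le CU/\sqrt m$.

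3. Put $r=|w'|$ if $k\equiv j$, and $r=|\bar w|$ otherwise. In both cases (\ref{M}) gives
\begin{equation}\label{dev}
M_kw=w_jd_j+O(r+h).
\end{equation}
We claim that
\begin{equation}\label{coer}
2\langle w',M_kw\rangle\ge r^2-C(rh+h^2).
\end{equation}
For $k\equiv j$ this follows from $\langle w',d_j\rangle=0$ and $M_k\ge I$. Let $k\not\equiv j$ and $k'=3-k$. By (\ref{M}), $q_{k'}(\bar w)=q_{k'}(w')+10w_j^2$. Since $q_k(w)\ge q_{k'}(w)$, we get $q_k(\bar w)\ge10w_j^2-C(rh+h^2)$. Therefore
\begin{align*}
2\langle w',M_k\bar w\rangle&=q_k(\bar w)+q_k(w')-w_j^2q_k(e_j)\\
&\ge10w_j^2+|w'|^2-9w_j^2-C(rh+h^2),
\end{align*}
and (\ref{coer}) follows.

4. By (\ref{dev}) and (\ref{coer}), in one step $E_j$ changes by
$$
-2\langle w',M_kw\rangle+\sum_{i<j}\lambda_i(M_kw)_i^2\le-r^2/2+Ch^2 .
$$
Thus $\sum(r+h)^2\le C(E_j(u)+mh^2/\lambda_j)\le C\lambda_jU^2/m^2$, and so $\sum(r+h)\le CU/\sqrt m$. Summing (\ref{dev}), we obtain
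$$
\tilde u=u-zd_j+O(U/\sqrt m),\qquad z=\sum w_j .
$$
The $j$-th coordinate of this relation shows that $z=u_j/10+O(U/\sqrt m)$. The other coordinates then give the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Put $a_i=1.1^{i-1}$ for $i=-1,0,1$, and let
$$
u^{(1)}=e_1+\tfrac35(a_{-1}e_2+a_0e_3),\qquad x_0=\Lambda^{1/2}u^{(1)}\in Y .
$$
Let $u^{(j+1)}$ be obtained from $u^{(j)}$ by $m/\lambda_j$ steps (\ref{step}), and put $a_j=u^{(j)}_j$. Denote by $C_0$ the constant of Lemma~\ref{l2}. For large $m$ we prove by induction on $j$ that
\begin{enumerate}
\item[(a)] $1.05\le a_i/a_{i-1}\le1.15$ for $0\le i\le j$;
\item[(b)] $E_j(u^{(j)})\le\lambda_ja_j^2/m^2$;
\item[(c)] for $l>j$, the coordinate $u^{(j)}_l$ differs by at most $C_0m^{-1/2}\sum_{1\le i<j}a_i$ from $\frac35a_{l-3}$ if $l\le j+2$, and from $0$ if $l>j+2$.
\end{enumerate}
This is clear for $j=1$. Assume it for $j$. Since $\sum_{1\le i<j}a_i\le20a_j$, Lemma~\ref{l2} applies with $U=a_j$. It gives (c) for $j+1$, and
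$$
\frac{a_{j+1}}{a_j}=\frac35\Bigl(1+\frac{a_{j-2}}{a_j}\Bigr)+O(m^{-1/2}).
$$
By (a), the main term lies in $[1.053,1.145]$. So (a) holds for $j+1$, and (b) follows from Lemma~\ref{l2}.

After $n_j=2m(R+\dots+R^{j-1})$ projections we thus have $|x_{n_j}|\ge R^{-j/2}\,1.05^{j-1}$. As $|x_n|$ decreases, the theorem holds with $\eta=\ln1.05/\ln R$.
\end{proof}

\section{Many subspaces: the greedy rate in the limit}

\begin{theorem}\label{t4}
There is an absolute constant $C$ such that for every sufficiently large $K$ there are $K$ subspaces, $x_0\in Y$, and $c>0$ with
$$
|x_n|\ge c\,n^{-\alpha_*-C\sqrt{\ln K/K}},\qquad n\in\NN .
$$
At each step the remotest subspace is unique.
\end{theorem}

The example is asymptotically self-similar, like those in \cite{LT,Liv,KS}, but we build it from its Gram matrix and do not use the results of those papers. Lemma~\ref{l3} describes a polygonal line with vertices $X_l$, for which $\langle X_j,X_l\rangle$ is close to $q^{j+l}f_{j-l}$. In Lemma~\ref{l4} each edge is traversed by many projections between two nearly parallel subspaces. Distant edges are orthogonal, so the subspaces can be used again.

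\begin{lemma}\label{l3}
There is an absolute constant $C$ such that for every small $\eps>0$ there are $\tilde\alpha\in(\alpha_*,\alpha_*+C\eps]$, numbers $\tau\in(0,1)$ and $\delta>0$, an integer $2\le N\le C\eps^{-2}\ln(1/\eps)$, and a real even sequence $(f_j)_{j\in\ZZ}$ with the following properties. We have $f_j=0$ for $|j|\ge N$, the matrix $(f_{j-l})$ is at least $\delta^2I$, and the numbers $q=\tau^{2\tilde\alpha}$, $c_j=f_j-qf_{j+1}$ satisfy
\begin{equation}\label{cond}
\tau^j|c_j|<2qc_{-1}\quad(j\in\ZZ),\qquad c_{-1}<\tau c_0 .
\end{equation}
\end{lemma}

\begin{proof}
1. Put $\alpha=\alpha_*$, $\beta=\frac12-\alpha=1/(2+\gamma)$, and $r_0=\ln(1+\gamma)$. Then $\gamma\beta=2\alpha=\tanh(r_0/2)$. Let $f$ be the even function on $\mathbb R$ with
$$
f(r)=\begin{cases}(1+\gamma)e^{\alpha r}-\gamma e^{r/2},&0\le r\le r_0,\\ \gamma e^{-r/2},&r\ge r_0.\end{cases}
$$
The function $e^{-\alpha r}\cosh(r/2)$ has its minimum at $r_0$. By (\ref{gamma}), this minimum equals $(1+\gamma)/(2\gamma)$. Hence $f$ is continuously differentiable at $r_0$, and $f(r)\le\gamma e^{-|r|/2}$. Also $f(0)=1$, $f'(0+)=-\alpha$, and $f$ is positive and decreasing on $[0,\infty)$.

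We claim that
\begin{equation}\label{ode}
|f'(r)-\alpha f(r)|\le2\alpha e^{r/2},\qquad r\ne0 .
\end{equation}
Equality holds for $0<r\le r_0$ and for $r\le-r_0$. On $[r_0,\infty)$ the left side decreases. On $[-r_0,0)$ it equals $2\alpha(e^{|r|/2}-f(|r|))$, which decreases in $r$. Since the right side increases, (\ref{ode}) follows.

2. In the sense of distributions, with $\delta_0$ the Dirac measure,
$$
\tfrac14f-f''=2\alpha\delta_0+(1-\beta)^2e^{\alpha|r|}\mathbf 1_{\{|r|<r_0\}} .
$$
We have $0.182<\alpha<0.184$, $r_0<0.771$, and $(1-\beta)^2<0.47$. Since $\sin t/t\ge-1/\pi$,
$$
\int_0^{r_0}e^{\alpha r}\cos\omega r\,dr\ge-\frac{r_0}\pi-\frac{r_0}2(e^{\alpha r_0}-1)>-0.31 .
$$
So the Fourier transform of $f$ satisfies
\begin{equation}\label{four}
(\tfrac14+\omega^2)\hat f(\omega)\ge2(0.182-0.47\cdot0.31)>0.07 .
\end{equation}

3. Let $\chi(r)=\max\{0,1-\eps e^{\beta|r|}\}$. This function vanishes for $|r|\ge r_1=\beta^{-1}\ln(1/\eps)$. Since $|\chi'|\le\beta(1-\chi)$ and $\beta f(r)\le2\alpha e^{r/2}$, the function $f\chi$ also satisfies (\ref{ode}) almost everywhere.

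The function $f(1-\chi)$ is continuous. Off the points $0,\pm r_0,\pm r_1$, it and its first two derivatives are $O(\eps e^{-\alpha|r|})$. Its Fourier transform is therefore $O(\eps/(1+\omega^2))$. By (\ref{four}), $f\chi$ is positive definite for small $\eps$.

Let $F$ be the convolution of $f\chi$ with $\eps^{-1}\max\{0,1-|r|/\eps\}$. It is even, positive definite, and of class $C^2$, and it vanishes for $|r|\ge r_1+\eps$. Moreover, $F(0)=1+O(\eps)$, $F''=O(1/\eps)$, and
$$
0\le F(r)\le\gamma e^{\eps/2}e^{r/2},\qquad |F'(r)-\alpha F(r)|\le2\alpha e^{\eps/2}e^{r/2}.
$$

4. Put $\tilde\alpha=\alpha+C_1\eps$, $\delta=\eps^2$, and $\tau=e^{-\delta/2}$, so that $q=e^{-\tilde\alpha\delta}$. Let $f_j=F(j\delta)$ for $j\ne0$, and $f_0=F(0)+\delta^2$. Only (\ref{cond}) remains to be checked. The constants in $O(\cdot)$ below do not depend on $C_1$ as long as $C_1\eps\le0.1$. From
$$
F(j\delta)-qF((j+1)\delta)=\int_{j\delta}^{(j+1)\delta}e^{-\tilde\alpha(r-j\delta)}(\tilde\alpha F-F')\,dr
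$$
we get $\tau^j|c_j|\le\delta(2\alpha+\gamma C_1\eps+O(\eps))$. On the other hand, $F(\delta)=F(0)+O(\delta^2/\eps)$, so
$$
2qc_{-1}=2q(f_1-qf_0)=\delta(2\alpha+2C_1\eps+O(\eps)).
$$
As $\gamma<2$, the first inequality in (\ref{cond}) holds when $C_1$ is a large absolute constant. Finally, $F(\delta)\le F(0)$ gives
$$
c_0-c_{-1}=(1+q)(f_0-f_1)\ge\delta^2>(\tau^{-1}-1)c_{-1}.\qedhere
$$
\end{proof}

\begin{lemma}\label{l4}
For data as in Lemma~\ref{l3} there are $4N+8$ subspaces and $x_0\in Y$ such that the remotest subspace is unique at each step and $|x_n|\ge c\,n^{-\tilde\alpha}$ for some $c>0$.
\end{lemma}

\begin{proof}
1. We first fix the lengths of the steps. Put
$$
\mu=qc_{-1}/c_0,\qquad \theta=\mu/(q\tau).
$$
By (\ref{cond}), $\frac12<\mu<\theta<1$, and there is $\mu'\in(\frac12,\mu)$ such that $\tau^j|c_j|<2c_0\mu'$ for all $j$.

Let $M$ be a large parameter. The symbols $o$ and $O$ refer to $M\to\infty$. They are uniform in all indices, but may depend on the data of Lemma~\ref{l3}. For $l\ge0$ put
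$$
m_l=2\lceil M\tau^{-2l}\rceil,\qquad \kappa_l=\mu^{1/m_l},\qquad S_l=(q\tau)^l\sqrt{\frac{c_0\ln(1/\mu)}{(1-\mu)M}},
$$
$$
\sigma_{l,0}=\theta S_l\kappa_l^{-1/2},\qquad \sigma_{l,i}=S_l\kappa_l^i\quad(i\ge1).
$$
Note that
\begin{equation}\label{switch}
\sigma_{l,m_l}=\mu S_l=\theta S_{l+1}<\sigma_{l+1,0}<\sigma_{l,m_l-1}.
\end{equation}
Let $A_l$ and $B_l$ be the sums of $\sigma_{l,i}$ over the even and the odd $i\in[0,m_l)$, respectively. Then
\begin{equation}\label{AB}
A_l-\sigma_{l,0}+\sigma_{l,m_l}=\kappa_lB_l,\qquad \kappa_l(A_l-\sigma_{l,0}+S_l)=B_l .
\end{equation}
Summing a geometric progression shows that $A_l$ and $B_l$ both equal $(1+o(1))q^{2l}c_0/S_l$. Hence
\begin{align*}
U_l&:=A_l\sigma_{l,0}+B_l\kappa_l(S_l-\sigma_{l,0})=q^{2l}(c_0+o(1)),\\
V_l&:=A_l\sigma_{l,m_l}=q^{2l}(qc_{-1}+o(1)).
\end{align*}

2. We define vectors $X_l$ and $g_l^+$, $l\ge0$, by prescribing their scalar products. Write $D_l=X_l-X_{l+1}$. We require that the $g_l^+$ be orthonormal, and that
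\begin{gather*}
|X_l|^2=\sum_{j\ge l}(U_j+V_j),\qquad \langle X_l,X_{l+1}\rangle=|X_l|^2-U_l,\\
\langle X_j,X_l\rangle=q^{j+l}f_{j-l}\quad(|j-l|\ge2),\\
\langle X_l,g_l^+\rangle=\sigma_{l,0},\qquad \langle X_{l+1},g_l^+\rangle=\sigma_{l,m_l},\\
\langle X_j,g_l^+\rangle=\frac{\langle X_j,D_l\rangle}{A_l+B_l}\quad(j\ne l,l+1).
\end{gather*}
Since $c_0+qc_{-1}=(1-q^2)f_0$, we have $\langle X_j,X_l\rangle=q^{j+l}(f_{j-l}+o(1))$ for all $j,l$. Consequently,
\begin{equation}\label{corr}
\langle X_j,g_l^+\rangle=S_j\Bigl(\frac{\tau^{l-j}c_{l-j}}{2c_0}+o(1)\Bigr),\qquad j\ne l,l+1 .
\end{equation}
The products $\langle X_j,X_l\rangle$ and $\langle X_j,g_l^+\rangle$ vanish for $|j-l|>N$. Also $q^{-j}S_j=o(1)$. So the prescribed Gram matrix of the vectors $q^{-l}X_l$ and $g_l^+$ differs from $(f_{j-l})\oplus I$ by $o(1)$ in the operator norm. For large $M$ it is positive definite, and the required vectors exist.

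3. Define $g_l^-$ by $D_l=A_lg_l^++B_lg_l^-$. We have $\langle X_l,D_l\rangle=U_l$ and $\langle X_{l+1},D_l\rangle=V_l$, so
$$
\langle X_l,g_l^-\rangle=\kappa_l(S_l-\sigma_{l,0}),\qquad \langle X_{l+1},g_l^-\rangle=0 .
$$
Now (\ref{AB}) yields $\langle g_l^+,g_l^-\rangle=-\kappa_l$ and $|g_l^-|=1$.

Start at $X_l$ and project alternately onto the hyperplanes orthogonal to $g_l^+$ and to $g_l^-$. By the formulas just obtained, the successive steps are $\sigma_{l,0}g_l^+,\ \sigma_{l,1}g_l^-,\ \sigma_{l,2}g_l^+,\dots$. After $m_l$ steps we arrive at $X_{l+1}$. Joining these runs, we get a sequence $x_n$ with $x_0=X_0$. We show that at each step the vector used is the only maximizer of $|\langle x_n,g\rangle|$ over $g\in\mathcal G=\{g_l^\pm:l\ge0\}$.

4. Consider first a vertex $X_j$. For $j\ne l,l+1$ we have $\langle X_j,g_l^-\rangle=\langle X_j,g_l^+\rangle$. Also $\langle X_j,g_j^-\rangle=(1-\theta+o(1))S_j$ and $\langle X_j,g_{j-1}^-\rangle=0$. Together with (\ref{corr}) this gives, for large $M$,
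\begin{equation}\label{vertex}
|\langle X_j,g\rangle|\le\mu'S_j\qquad\text{for } g\in\mathcal G\setminus\{g_j^+,g_{j-1}^+\}.
\end{equation}
Since $\langle X_j,g_{j-1}^+\rangle=\theta S_j<\sigma_{j,0}$, the only maximizer is $g_j^+$.

Now let $x=X_j-A'g_j^+-B'g_j^-$ be the point reached after $i$ steps of the $j$-th run, $1\le i<m_j$. One of the products $\langle x,g_j^\pm\rangle$ is zero and the other is $\sigma_{j,i}$. Put $t=B'/B_j\in[0,1]$. Since $A'-\kappa_jB'$ and $A_j-\kappa_jB_j$ are $O(S_j)$,
\begin{equation}\label{line}
x=(1-t)X_j+tX_{j+1}+\xi g_j^+,\qquad \xi=O(S_j).
\end{equation}
If $i'$ is the least odd number not less than $i$, then summing the progressions $B'$ and $B_j$ gives
\begin{equation}\label{sig}
\sigma_{j,i}\ge\sigma_{j,i'}=\kappa_jS_j\bigl((1-t)+t\mu\bigr).
\end{equation}
For $l\ne j$ we have $\langle g_j^+,g_l^+\rangle=0$ and $\langle g_j^+,g_l^-\rangle=\langle g_j^+,D_l\rangle/B_l=o(1)$. So for $g\in\mathcal G\setminus\{g_j^+,g_j^-,g_{j+1}^+\}$, (\ref{vertex}) and (\ref{line}) imply
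$$
|\langle x,g\rangle|\le S_j\bigl((1-t)\theta+t\mu'+o(1)\bigr).
$$
For large $M$ this is less than $\sigma_{j,i}$, by (\ref{sig}). For $g=g_{j+1}^+$ the term with $\xi$ vanishes, and (\ref{switch}) gives
$$
|\langle x,g_{j+1}^+\rangle|\le\max\{\mu'S_j,\sigma_{j+1,0}\}<\sigma_{j,m_j-1}\le\sigma_{j,i}.
$$
This proves the claim made in step 3. We now fix $M$.

5. The space $H_l=\spn\{X_l,X_{l+1},g_l^+\}$ contains $g_l^-$ and the whole $l$-th run, and $H_j\perp H_l$ for $|j-l|>N+1$. For each residue $r$ modulo $2N+3$ and each sign, define a subspace $L_{r,\pm}$ by
$$
L_{r,\pm}^\perp=\overline{\spn}\{g_l^\pm:\ l\equiv r \pmod{2N+3}\}.
$$
The spanning vectors are orthonormal, and each $x_n$ is orthogonal to all of them except at most one. By step 4, the $x_n$ are the remotest projections for these $4N+6$ subspaces.

It remains to put $x_0$ into $Y$. We use a device from \cite{KS}. Take a unit vector $h$ orthogonal to all $H_l$, and add two subspaces whose orthogonal complements are the lines spanned by $h$ and by $h+\zeta x_0$. Then $x_0\in Y$. The distances from $x_n$ to the new subspaces are at most $\zeta|\langle x_n,x_0\rangle|$, which is zero for all but finitely many $n$. So for small $\zeta>0$ these subspaces are never chosen. We take for $H$ the closed span of $\mathcal G$, $h$ and $x_0$. It contains all $x_n$, and the intersection of the subspaces in $H$ is $\{0\}$.

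In the $l$-th run, $|x_n|\ge|X_{l+1}|\ge c'q^l=c'\tau^{2\tilde\alpha l}$ with some $c'>0$, while $n\ge\tau^{-2(l-1)}$ if $l\ge1$. Hence $|x_n|\ge c\,n^{-\tilde\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
Apply Lemma~\ref{l3} with $\eps=C_2\sqrt{\ln K/K}$. If the absolute constant $C_2$ is large enough, then $4N+8\le K$ for all large $K$. Use Lemma~\ref{l4}, and complete the family by copies of $H$.
\end{proof}

Theorems \ref{t2}, \ref{t3} and \ref{t4} combine as follows.

\begin{corollary}
There are absolute constants $c,C>0$ such that for all $K\ge2$
$$
\alpha_*+\frac cK\le\alpha_K\le\alpha_*+C\sqrt{\frac{\ln K}K}.
$$
Moreover, $\alpha_K=1/2$ if and only if $K=2$.
\end{corollary}

The number $\eta$ obtained in Theorem~\ref{t3} is very small, and the two bounds in the corollary have different orders.

\begin{problem}
Find $\alpha_3$. What is the order of $\alpha_K-\alpha_*$ as $K\to\infty$?
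\end{problem}

\end{document}
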